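\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Intro}{Theorem}
\theoremstyle{definition}
\newtheorem{Rk}[Thm]{Remark}
\newcommand{\F}{\mathbf F}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fb}{\mathfrak b}
\newcommand{\Uma}{U^{\rm ma+}}
\DeclareMathOperator{\ad}{ad}

\title[Finite generation of Kac-Moody pro-$p$ groups]{Which complete Kac-Moody groups have finitely generated pro-$p$ Sylow subgroups?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We decide, for every generalized Cartan matrix and every finite field, whether the pro-$p$ Sylow subgroup of the Mathieu-Rousseau Kac-Moody group is topologically finitely generated. The answer depends only on $p$ and on the Dynkin diagram. When it is negative, the group maps onto $\Z_p^{\mathbf N}$. Leaving aside five affine matrices in characteristic $2$, we also compute the minimal number of generators and decide when the minimal Kac-Moody group is dense.

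\smallskip\noindent
{\bf AMS classification:} 17B67, 20E18, 20G44.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $A=(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix, put $m_{ij}=-a_{ij}$ for $i\ne j$, and let $q=p^r$. The algebraic (Mathieu-Rousseau) completion of a Kac-Moody group of type $A$ over $\F_q$ has an open pro-$p$ Sylow subgroup $\Uma$. Capdeboscq and R\'emy proved that $\Uma$ is generated by its simple root groups when $p>m_{ij}$ for all $i\neq j$ \cite[Theorem 1]{CR}. They asked whether finite generation holds with no assumption on $p$ or $q$ \cite[2.3]{CR}.

The results we know of in small characteristic concern a different property, the density of the minimal Kac-Moody group. Rousseau saw that it can fail over $\F_2$ \cite[6.10]{Rou}. Marquis, extending \cite[Corollary F]{Mar14}, proved that it fails whenever $m_{ij}\geqslant q+1$ and $m_{ji}\geqslant2$ for some $i,j$ \cite[Proposition B]{Mar19}. This does not rule out finite generation, and it leaves out large fields of small characteristic.

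We answer the question in all cases. Since $\Uma$ is the product of the groups attached to the components of the Dynkin diagram, we take $A$ indecomposable. Call an edge $\{i,j\}$ of the diagram \emph{heavy} if $\max(m_{ij},m_{ji})\geqslant p$. Say that $A$ is \emph{$p$-tame} if no two heavy edges share a vertex, and if each of them can be written $\{c,u\}$ in such a way that:
\begin{itemize}
\item[(a)] removing the edge disconnects the diagram, and the component of $u$ is of type $A_n$ $(n\geqslant1)$ with $u$ as an end vertex;
\item[(b)] $(m_{uc},m_{cu})$ is either $(m,1)$ with $p\leqslant m<2p$, or $(1,p)$.
\end{itemize}
Say that $(A,p)$ is \emph{exceptional} if $p=2$ and $A$ has one of the five affine types $A_1^{(1)}$, $A_2^{(2)}$, $C_2^{(1)}$, $D_3^{(2)}$, $A_4^{(2)}$. These are the matrices of rank $2$ with $m_{12}m_{21}=4$ and the chains of rank $3$ with two double edges.

\begin{Intro}\label{A}
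The group $\Uma$ is finitely generated if and only if $A$ is $p$-tame or $(A,p)$ is exceptional.
\end{Intro}

For instance, if $A$ is symmetric and not of type $A_1^{(1)}$, the hypothesis of \cite{CR} is necessary as well as sufficient. In rank $2$, with $m=m_{12}\geqslant m_{21}=n$, finite generation holds exactly when $m<p$, or $mn<2p$, or $mn=4$. It fails over every $\F_{2^r}$ for a triangle with one double edge, although this diagram is $2$-spherical.

Let $U^+\subset\Uma$ be the subgroup generated by the positive real root groups. It is dense if and only if the minimal Kac-Moody group is dense in its algebraic completion.

\begin{Intro}\label{B}
Assume that $(A,p)$ is not exceptional.
\begin{itemize}
\item[(i)] Suppose that $A$ is $p$-tame, with $\eta$ heavy edges. Then $U^+$ is dense in $\Uma$. If $q>p$, the simple root groups generate $\Uma$ and the minimal number of generators is $r|I|$. If $q=p$, this number is $|I|+\eta$.
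\item[(ii)] Suppose that $A$ is not $p$-tame. Then there is a continuous surjective homomorphism $\Uma\to\Z_p^{\mathbf N}$ which is trivial on $U^+$.
\end{itemize}
\end{Intro}

The obstruction is a reduced norm. Let $\varphi$ be a variable with $\varphi s=s^p\varphi$. In rank $2$, with $m_{12}>p$ and $m_{21}\geqslant2$, the matrices
\[
x_1(s)=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad
x_2(s)=\begin{pmatrix}1&0\\s\varphi&1\end{pmatrix}
\]
turn out to define a representation of $\Uma$ over a division algebra with centre $\F_p(\!(\varphi^r)\!)$. The reduced norm kills the root groups, yet its image is not finitely generated. In general we build such representations from coloured posets whose weights are multiplied by $p$ at each period.

Letting Chevalley generators act on the ideals of a coloured poset is a familiar device in the theory of minuscule representations, see \cite{Gre}. Our change of colours (Lemma \ref{fold}) is modelled on the functoriality and covering constructions of \cite{Mar19}. On the positive side we argue with leading terms, as in \cite{CER}, \cite[6.11]{Rou} and \cite{CR}.

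\medskip
\textbf{Structure of the paper.}
Section 1 gives a presentation of the integral enveloping algebra, on which everything else rests. Section 2 treats the finitely generated groups. Section 3 treats all the others and ends with some questions.

\medskip
\textbf{Conventions.}
Generation of profinite groups is meant topologically. The field $k$ is an algebraic closure of $\F_p$, and $x^{(n)}=x^n/n!$. Kac-Moody algebras are defined by the Serre relations and need not be symmetrizable.

\section{Algebraic completions and their presentation}

\subsection{The pro-$p$ Sylow subgroup}\label{setup}

The reference for this subsection is \cite[Sections 2 and 3]{Rou}.

Let $e_i,f_i,h_i$ be the Chevalley generators, with $[e_i,f_i]=h_i$ and $\alpha_j(h_i)=a_{ij}$. Let $\cU$ be the ring generated by the $e_i^{(n)}$. It is a Hopf ring, graded by the root lattice $Q$. Let $\fn$ be its intersection with the Kac-Moody algebra. For a ring $R$, the group $\fU(R)$ consists of the group-like elements in the completion of $\cU_R=\cU\otimes R$. It contains $x_i(s)=\sum_n s^ne_i^{(n)}$, and $\Uma=\fU(\F_q)$.

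Fix a homogeneous basis of $\fn$. A basis element $\xi$ of weight $\alpha$ has a twisted exponential
\[
[\exp](\lambda\xi)=1+\lambda\xi+\textstyle\sum_{n\geqslant2}\lambda^n\xi^{[n]}\in\fU(R),\qquad \xi^{[n]}\in\cU_{n\alpha},
\]
and each element of $\fU(R)$ is uniquely an ordered product of these. The graded dual of $\cU$ is the ring of functions on $\fU$; it is a polynomial ring in the parameters $\lambda$. The primitive elements of $\cU_k$ form the restricted Lie algebra $\fn_k$. An ideal in the set of positive roots defines a normal subgroup of $\fU$. In particular, truncating at a given height gives a unipotent algebraic group, and $\Uma$ maps onto its $\F_q$-points.

Choose a degree on $Q$ which is positive on the simple roots. Each $g\ne1$ in $\Uma$ is $1+\xi$ plus terms of higher degree, for a non-zero homogeneous $\xi\in\fn_{\F_q}$ called its \emph{leading term}. Commutators and $p$-th powers induce the bracket and the $p$-map on leading terms. Successive approximation then gives the following.

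\begin{Lemma}\label{lead}
Let $\Sigma$ be a set of homogeneous elements generating $\fn_{\F_p}$ as a restricted Lie algebra. A closed subgroup of $\Uma$ whose leading terms include $\F_q^\times\Sigma$ is equal to $\Uma$. \qed
\end{Lemma}

\subsection{A presentation}

For $i\neq j$, write $x_i(s)x_j(t)x_i(-s)=\sum R_{ij}(n,l)s^nt^l$, so that
\[
R_{ij}(n,l)=\sum_{a+b=n}(-1)^be_i^{(a)}e_j^{(l)}e_i^{(b)}=(\ad e_i)^{(n)}\bigl(e_j^{(l)}\bigr).
\]

\begin{Thm}\label{pres}
The ring $\cU$ is defined by the generators $e_i^{(n)}$ and the following relations.
\begin{itemize}
\item[(S1)] $x_i(0)=1$ and $x_i(s)x_i(t)=x_i(s+t)$.
\item[(S2)] For $i\ne j$, only monomials $s^nt^l$ with $n\leqslant m_{ij}l$ occur in $x_i(s)x_j(t)x_i(-s)$.
\end{itemize}
\end{Thm}

The relations (S2) are the higher order Serre relations of \cite[7.1]{Lus}. That they suffice over $\Z$ may be known to experts, but we have no reference. We deduce it from the Demazure character formula; compare \cite[Section 1]{Kato}.

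Let $\fb$ be the positive Borel subalgebra and $\fp_i=\fb+\Q f_i$. Let $\cU_k(\fb)$ and $\cU_k(\fp_i)$ be their Kostant forms tensored with $k$. For a finite-dimensional weight module $E$ over $\cU_k(\fb)$, the Joseph module $D_iE$ is the largest finite-dimensional quotient of $\cU_k(\fp_i)\otimes_{\cU_k(\fb)}E$.

\begin{Thm}[Mathieu {\cite[Th\'eor\`eme 3]{Mat88}, \cite{Mat89}}]\label{mathieu}
Let $\lambda$ be a dominant weight and $w=s_{i_1}\cdots s_{i_n}$ a reduced decomposition. Then $D_{i_1}\cdots D_{i_n}k_\lambda$, the dual of the space of sections of $\lambda$ on the Bott-Samelson variety, has the same character as the Demazure submodule of index $w$ in the maximal integrable complex module of highest weight $\lambda$.
\end{Thm}

\begin{proof}[Proof of Theorem \ref{pres}]
We work with the $f_i$ instead of the $e_i$. The ring $F$ defined by (S1) is the subring generated by the $f_i^{(n)}$ in the free $\Q$-algebra on the $f_i$. Let $S\subset F$ be the ideal generated by the $R_{ij}(n,l)$ with $n>m_{ij}l$. These elements vanish in $\cU$, since $(\ad f_i)^{m_{ij}+1}f_j=0$, and they include the Serre elements. So $F/S\to\cU$ is onto, and bijective after tensoring with $\Q$. It suffices to prove, for every $p$ and every weight $\beta$, that
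\begin{equation}\label{dim}
\dim\,(F/S\otimes k)_\beta\leqslant\operatorname{rank}\cU_\beta.
\end{equation}

Choose a dominant $\lambda$ with $\lambda(h_i)\geqslant{\rm ht}(\beta)$ for all $i$. Let $M=Fv$ be the integral Verma module of highest weight $\lambda$ for the algebra defined without Serre relations \cite[1.2]{Kac}. The Serre elements in the $e_i$ commute with all the $f_j$ \cite[3.3]{Kac}, so they act as zero. Hence the Kostant form of each $\fp_i$ acts on $M$.

\smallskip
First step: $M'=Sv+\sum_i\sum_{n>\lambda(h_i)}Ff_i^{(n)}v$ is a submodule.

If $y$ is killed by $e_i$ and has $h_i$-weight $\mu\geqslant0$, then $e_i^{(a)}f_i^{(n)}y=\binom{\mu-n+a}{a}f_i^{(n-a)}y$ for $a\leqslant n$. This vanishes when $n-a\leqslant\mu<n$. Taking $y=v$ deals with the second summand of $M'$. Taking $y=f_j^{(l)}$ in the adjoint action shows that $e_i^{(a)}R_{ij}(n,l)M\subset Sv$ for $n>m_{ij}l$.

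The only other generators which do not commute with $R_{ij}(n,l)$ are the $e_j^{(d)}$. For a weight vector $y\in M$, the usual commutation formula gives integers $z_t$ such that
\[
e_j^{(d)}R_{ij}(n,l)y=\sum_{t\leqslant\min(d,l)}\ \sum_{a+b=n}(-1)^b\binom{z_t+bm_{ji}}{t}f_i^{(a)}f_j^{(l-t)}f_i^{(b)}e_j^{(d-t)}y.
\]
As a function of $b$, the binomial coefficient is an integral combination of the $\binom bs$ with $s\leqslant t$, and only $s=0$ occurs if $m_{ji}=0$. Moreover
\[
\sum_{a+b=n}(-1)^b\binom bs f_i^{(a)}f_j^{(l-t)}f_i^{(b)}=(-1)^sR_{ij}(n-s,l-t)f_i^{(s)}.
\]
Since $n-s>m_{ij}(l-t)$, this lies in $S$. The claim follows.

\smallskip
Second step: the size of $L=M/M'\otimes k$.

By the choice of $\lambda$, the left side of \eqref{dim} is $\dim L_{\lambda-\beta}$. By (S2) and induction on the length of a monomial, each vector of $L$ is killed by $f_i^{(n)}$ for large $n$. So $L$ is locally finite over each $\cU_k(\fp_i)$. Its character is therefore invariant under the Weyl group, and each $L_{w\lambda}$ is a line.

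Put $E_w=\cU_k(\fb)L_{w\lambda}$. If $s_iw>w$, the $e_i^{(n)}$ with $n>0$ kill $L_{w\lambda}$, and ${\rm SL}_2$-theory gives $\cU_k(\fp_i)E_w=E_{s_iw}$. Hence every space $\cU_k(\fp_{i_1})\cdots\cU_k(\fp_{i_n})v$ is one of the $E_w$, and some $E_w$ contains $L_{\lambda-\beta}$. For the same reason, $E_w$ is a quotient of the Joseph module of a reduced decomposition of $w$. By Theorem \ref{mathieu}, its weight multiplicities are at most those of the complex Verma module. This is \eqref{dim}.
\end{proof}

\subsection{Two consequences}

Let $V:\cU_{\F_p}\to\cU_{\F_p}$ be the transpose of the $p$-th power map on functions. It is the homomorphism given by $x_i(s)\mapsto x_i(s^p)$, and it kills $\fn_{\F_p}$.

The first consequence is a version of Chevalley's special isogenies; for minimal Kac-Moody groups compare \cite{Hee}.

\begin{Lemma}\label{isog}
Let $\varepsilon\in\{0,1\}^I$, and let $A'$ be a generalized Cartan matrix with $m'_{ij}=p^{\varepsilon_i-\varepsilon_j}m_{ij}$. Then $x'_i(s)\mapsto x_i(s^{p^{\varepsilon_i}})$ defines an isomorphism $\Uma_{A'}\to\Uma_A$. For $i\neq j$, it maps the root group of $s_i(\alpha_j)$ onto the root group of $s_i(\alpha_j)$.
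\end{Lemma}

\begin{proof}
The series $x_i(s^{p^{\varepsilon_i}})$ satisfy (S1) and (S2) for $A'$. So they define a homomorphism $\cU'_{\F_p}\to\cU_{\F_p}$. It respects coproducts and rescales the grading, hence induces a continuous homomorphism of groups. Using $1-\varepsilon$ gives a homomorphism in the other direction. Both composites are $V$, which is bijective on $\F_q$-points. Finally, the root group of $s_i(\alpha_j)$ consists of the elements $\sum_l\lambda^lR_{ij}(m_{ij}l,l)$, and elements of this form are sent to elements of this form.
\end{proof}

\begin{Lemma}\label{liegen}
Let $\fa\subset\fn_k$ be a graded restricted subalgebra which contains the $e_i$ and is stable under all ${\rm Ad}\,x_i(s)$, $s\in k$. Then $\fa=\fn_k$.
\end{Lemma}

\begin{proof}
Let $\mathcal J\subset\cU_k$ be the ideal generated by the $e_i$. It contains $e_i^{(n)}$ whenever $p\nmid n$. Modulo $\mathcal J$, the $e_i^{(pn)}$ satisfy the defining relations of the $e_i^{(n)}$. This provides an inverse to $V:\cU_k/\mathcal J\to\cU_k$, so $\fn_k\subset\ker V=\mathcal J$.

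By stability, $\cU_k\fa$ is a two-sided ideal. It therefore contains $\mathcal J$, and $\cU_k\fa=\cU_k\fn_k$. The restricted enveloping algebras of $\fa$ and $\fn_k$ are Hopf subalgebras of $\cU_k$, and a connected graded Hopf algebra is free over any Hopf subalgebra \cite[Theorem 4.4]{MM}. So these two subalgebras have the same Hilbert series, whence $\fa=\fn_k$.
\end{proof}

\section{Finite generation}

\subsection{Tame matrices}

In this subsection we prove Theorem \ref{B}(i).

\begin{proof}
For each heavy edge, fix a way of writing it $\{c,u\}$ as in (a) and (b). Call the component of $u$ a \emph{tail} and $c$ its \emph{base}. Tails contain no heavy edge. So they are pairwise disjoint and contain no base, and distinct tails have distinct bases. Let $T$ be the union of the tails and $K=I\setminus T$.

We will only use the simple root groups and those of the roots $s_c(\alpha_u)$. Apply Lemma \ref{isog}, with $\varepsilon=1$ exactly on the tails attached by an edge $(1,p)$. We may thus assume that $m_{cu}=1$ and $p\leqslant m_{uc}<2p$ for every tail.

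Let $\fn_T$ and $\cU_T$ be the subalgebras attached to $T$. For $c\in K$, put $V_c=(\ad\cU_T)e_c$. In the weights $\alpha_c+\sum_{i\in T}\mathbf N\alpha_i$, the ring $\cU$ is $V_c\otimes\cU_T$, so $V_c$ is the whole of $\fn$ in these weights. If $c$ is not a base, then $V_c=\Z e_c$.

Suppose that $c$ is the base of the tail $u=u_1,\dots,u_n$, and put $m=m_{uc}$ and $\beta_a=\alpha_{u_1}+\dots+\alpha_{u_a}$. Then $V_c$ is the Weyl module of ${\rm SL}_{n+1}$ dual to the space of forms of degree $m$ in $X_0,\dots,X_n$, with $e_c$ dual to $X_0^m$. It is spanned by the vectors
\begin{equation}\label{span}
\textstyle\prod_a(\ad e_{\beta_a})^{(n_a)}e_c,\qquad \sum_an_a\leqslant m,
\end{equation}
where the operators commute. Put $y_{c,a}=(\ad e_{\beta_a})^{(p)}e_c$, and let $\Sigma$ consist of all the $e_i$ and all the $y_{c,a}$.

\smallskip
First step: the restricted subalgebra $\fa$ generated by $\Sigma$ is $\fn_k$.

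It contains $\fn_T$, because the tails are of type $A$. Since $m<2p$, a vector \eqref{span} is obtained, up to a scalar, from $e_c$ or from some $y_{c,a}$ by ordinary brackets with the $e_{\beta_b}$. So $\fa$ contains all the $V_c$. Hence ${\rm Ad}\,x_i(s)\Sigma\subset\fa$ for $i\in T$.

Now let $i\in K$. For $l<p$, the operator $(\ad e_i)^{(l)}$ preserves $\fa$. We claim that it kills $\Sigma$ for $l\geqslant p$. It kills the $e_j$, since $m_{ij}<p$. It kills $y_{c,a}$ for $c\ne i$, since $e_i$ commutes with the tail of $c$ and $m_{ic}<p$. It kills $y_{i,a}$, since $s_i$ sends $(l+1)\alpha_i+p\beta_a$ to $(p-l-1)\alpha_i+p\beta_a$, which is not a root.

The ${\rm Ad}\,x_i(s)$ are automorphisms of the restricted Lie algebra $\fn_k$, so they preserve $\fa$, and Lemma \ref{liegen} applies.

\smallskip
Second step: the Frattini quotient.

Let $N\subset\Uma$ be the normal subgroup defined by the roots whose coefficients on $K$ add up to at least $2$. Give degree $1$ to the simple roots in $T$ and degree $D>p|T|$ to those in $K$. The elements of $\Sigma$ have degree less than $2D$, while $N$ lives in degrees at least $2D$. By Lemma \ref{lead}, a closed subgroup which maps onto $\Uma/N$ is $\Uma$. So the Frattini quotient of $\Uma$ is that of
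\[
\Uma/N=U_T\ltimes\textstyle\bigoplus_{c\in K}V_c\otimes\F_q,
\]
where $U_T$ is a product of unitriangular groups over $\F_q$. This quotient is the sum of $\F_q^T$ and of the spaces of coinvariants $(V_c\otimes\F_q)_{U_T}$.

The invariants of the unitriangular group in $\F_q[X_0,\dots,X_n]$ form a polynomial ring on generators of degrees $1,q,\dots,q^n$, the first two being $X_0$ and $X_1^q-X_0^{q-1}X_1$ \cite{Mui}. Recall that $p\leqslant m<2p\leqslant p^2$. If $q>p$, the invariants of degree $m$ are spanned by $X_0^m$, so the coinvariants of $V_c$ are the line spanned by $e_c$. If $q=p$, they have the basis $X_0^m$, $X_0^{m-p}X_1^p-X_0^{m-1}X_1$. The coinvariants then have the basis $e_c$, $[e_u,e_c]$, and the second vector belongs to the real root $s_c(\alpha_u)$. All the assertions follow.
\end{proof}

\begin{Rk}
When $U^+$ is dense, the pro-$p$ Sylow subgroups of the geometric and representation-theoretic completions are quotients of $\Uma$ \cite[6.3]{Rou}. So they too are finitely generated for every $p$-tame matrix.
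\end{Rk}

\subsection{The exceptional matrices}

\begin{Prop}\label{exc}
If $(A,p)$ is exceptional, then $\Uma$ is finitely generated.
\end{Prop}

\begin{proof}
By Lemma \ref{isog} we may assume that $A$ has type $A_1^{(1)}$ or $C_2^{(1)}$. Let $\mathbf G$ be ${\rm SL}_2$ or ${\rm Sp}_4$ accordingly. The natural loop representation maps $\Uma$ to the group of elements of $\mathbf G(\F_q[[t]])$ that are upper unitriangular modulo $t$. By \cite{Gar}, $\fn$ is the positive part of ${\rm Lie}(\mathbf G_{\Z})\otimes\Z[t]$. So this map is bijective on leading terms, hence is an isomorphism.

It remains to see that $\mathbf G(\F_q[[t]])$ is finitely generated, since open subgroups inherit this property. This group is generated by its root subgroups $x_\alpha(\F_q[[t]])$. The finitely many elements $x_\alpha(a)$, $x_\alpha(a(1+t))$ and $\alpha^\vee(1+t)$, with $a\in\F_q$, generate a group containing $x_\alpha(\F_q[(1+t)^{\pm1}])$, which is dense in $x_\alpha(\F_q[[t]])$.
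\end{proof}

\section{Infinite generation}

In this section we prove Theorem \ref{B}(ii). Together with Section 2, this gives Theorem \ref{A}. We first attach representations to certain posets, then show that their determinants have large image, and finally exhibit a suitable poset for each remaining matrix.

\subsection{Patterns}

A \emph{pattern} is a finite poset $\Pi$ in which each element has a \emph{colour} in $I$ and a \emph{weight} in $\{1,p,p^2,\dots\}$, and which has a least element, of weight $1$. Let $\Pi_n$ be a copy of $\Pi$ with weights multiplied by $p^n$. Let $\widetilde\Pi$ be the union of the $\Pi_n$, $n\geqslant0$, with all of $\Pi_n$ below all of $\Pi_{n+1}$. We require that no covering relation of $\widetilde\Pi$ join two elements of the same colour.

Write $w(C)$ for the total weight of a finite subset $C$, and $C_i$ for its part of colour $i$. Let $M$ be the $\F_p$-vector space with basis the finite ideals (lower sets) of $\widetilde\Pi$, and put
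\[
x_i(s)J=\sum s^{w(J'\setminus J)}J',
\]
the sum being over the ideals $J'\supset J$ such that all of $J'\setminus J$ has colour $i$. Such a difference is an antichain, and $s^w+t^w=(s+t)^w$ when $w$ is a power of $p$. So (S1) holds. We call $\Pi$ \emph{admissible} for $A$ if (S2) holds as well. By Theorem \ref{pres}, $M$ is then a $\cU_{\F_p}$-module.

\begin{Lemma}\label{crit}
A pattern is admissible if and only if $w(C_i)\leqslant m_{ij}\,w(C_j)$ for all $i\neq j$ and all finite connected convex subsets $C=C_i\cup C_j$ of $\widetilde\Pi$ such that $C_j$ is a non-empty antichain.
\end{Lemma}

\begin{proof}
The differences $C=J'\setminus J$ of nested finite ideals are the finite convex subsets. The coefficient of $J'$ in $x_i(s)x_j(t)x_i(-s)J$ vanishes unless $C=C_i\cup C_j$ with $C_j$ an antichain. In that case, an element of $C_i$ of weight $w$ contributes a factor $(-s)^w$ if it is below an element of $C_j$, and $s^w$ if it is above one. Otherwise it is isolated in $C$ and contributes $s^w+(-s)^w=0$. So the coefficient is $0$ if $C_i$ has an isolated element, and $\pm s^{w(C_i)}t^{w(C_j)}$ if not. It remains to split $C$ into connected components.
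\end{proof}

In our examples, each maximal connected convex subset with two colours will be a \emph{string}. By this we mean a sequence of layers of alternating colours, each layer being an antichain that lies entirely below the next. In a string, the condition of Lemma \ref{crit} comes down to the following.
\begin{itemize}
\item[$(*)$] Let $Y$ be a layer of colour $j$, and let $i$ be the other colour. The layers next to $Y$ have together weight at most $m_{ij}w(Y)$, and each of them has weight at most $m_{ij}w(y)$ for every $y\in Y$.
\end{itemize}
Indeed, a convex set which meets the layers on both sides of $Y$ contains $Y$.

Let $B$ be another generalized Cartan matrix. A \emph{folding} of $B$ to $A$ is a map $\pi$ between their vertex sets which sends adjacent vertices to distinct vertices and satisfies
\begin{equation}\label{folding}
\sum_{\pi(u)=i}m^B_{uv}\leqslant m_{i,\pi(v)}\qquad\text{for all $v$ and all $i\neq\pi(v)$.}
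\end{equation}

\begin{Lemma}\label{fold}
Let $\Pi$ be admissible for $B$.
\begin{itemize}
\item[(i)] If $\pi$ is a folding of $B$ to $A$, then applying $\pi$ to the colours gives a pattern admissible for $A$.
\item[(ii)] Let $\varepsilon_u\in\{0,1\}$, with $\varepsilon$ zero on the colour of the least element. Multiplying the weights of each colour $u$ by $p^{\varepsilon_u}$ gives a pattern admissible for the matrix with entries $p^{\varepsilon_u-\varepsilon_v}m^B_{uv}$, provided these are integers.
\end{itemize}
\end{Lemma}

\begin{proof}
Part (ii) is clear from Lemma \ref{crit}. That lemma also shows that a covering relation joins colours which are adjacent in $B$. So in (i) we obtain a pattern, and its operator $x_i(s)$ is the product of the commuting operators $x_u(s)$ with $\pi(u)=i$. Conjugate $x_v(t)$ by $\prod_ux_u(s_u)$. Conjugating by $x_u(s_u)$ first, we see that the coefficient of $t^l$ has degree at most $m^B_{uv}l$ in $s_u$. Setting $s_u=s$, using \eqref{folding} and multiplying over $v\in\pi^{-1}(j)$ gives (S2).
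\end{proof}

\subsection{Determinants}

\begin{Thm}\label{det}
If there is an admissible pattern for $A$, then for every $q=p^r$ the group $\Uma$ maps onto $\Z_p^{\mathbf N}$.
\end{Thm}

Any such map is trivial on $U^+$, because the real root groups are finite.

\begin{proof}
Let $Z$ be the set of proper ideals of $\Pi$, including $\emptyset$. For $z\in Z$, let $(n,z)$ be the union of $\Pi_0,\dots,\Pi_{n-1}$ and of the copy of $z$ in $\Pi_n$. These are all the finite ideals of $\widetilde\Pi$. Put $\sigma(n,z)=(n+1,z)$, $\omega=w(\Pi)$ and $\theta_z=\omega+(p-1)w(z)$. Then
\begin{equation}\label{theta}
(p-1)\,w(n,z)+\omega=p^n\theta_z,\qquad\omega\leqslant\theta_z<p\omega.
\end{equation}

Let $\rho$ be the representation of $\fU$ on the completion of $M$, and let $f_{J,J'}(g)$ be the coefficient of $J'$ in $\rho(g)J$. This function is homogeneous of height $w(J')-w(J)$. We have $f_{\sigma J,\sigma J'}=f_{J,J'}^{\,p}$, as is clear on products of elements $x_i(s)$, which suffice to separate functions. Hence $\Uma$ commutes with $\tau=\sigma^r$. It acts on a free $\F_q[[\tau]]$-module of rank $r|Z|$, unipotently modulo $\tau$. We obtain a continuous homomorphism
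\[
\delta=\det\rho:\Uma\longrightarrow1+\tau\F_q[[\tau]].
\]

We will show that for every large $\nu$ the image contains a series $1+a\tau^\nu+\cdots$ with $a\ne0$. For $\nu$ prime to $p$, these series are independent modulo $p$-th powers, which are series in $\tau^p$. The image is thus a torsion-free abelian pro-$p$ group which is countably based and not finitely generated. Such a group is isomorphic to $\Z_p^{\mathbf N}$ \cite[4.3]{RZ}.

Put $N=r\nu$ and assume $p^N>p^2\omega^2$. Let $f_z=f_{(0,z),(N,z)}$ and $f=f_\emptyset$. Let $H\subset\fU(k)$ be the subgroup of those $g$ such that $\rho(g)-1$ sends each $(n,z)$ to a combination of the $(n',z')$ with $n'\geqslant n+N$. It is defined over $\F_p$ by finitely many homogeneous equations, those with $n=0$. The $f_z$ are additive on $H$, and for $g\in H\cap\Uma$ we have
\begin{equation}\label{trace}
\delta(g)\equiv1+{\rm Tr}_{\F_q/\F_p}\Bigl(\sum_{z\in Z}f_z(g)\Bigr)\tau^\nu\pmod{\tau^{\nu+1}}.
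\end{equation}

\smallskip
First step: the linear form $f$ on $\cU_k$ does not vanish on $\fn_k$.

We have $f\ne0$. Indeed, evaluate $f$ on a long product $x_{i_n}(s_n)\cdots x_{i_1}(s_1)$ in which all colours recur. The lexicographically largest monomial comes from a single chain of ideals, the one which adds at each stage all available elements of $(N,\emptyset)$.

The least element has weight $1$ and must be added first, on its own. So $f(y'e_iy)\ne0$ for some $i$ and some homogeneous $y,y'$. Choose these with ${\rm ht}(y)$ maximal. As $e_i$ only adds elements of weight $1$, which lie in $\Pi_0$, we have ${\rm ht}(y)<\omega$.

Let $\ad$ denote the adjoint action of the Hopf algebra $\cU_k$, which preserves $\fn_k$, and let $\iota$ be the antipode. The element $\xi'=\ad(y')e_i$ is $y'e_i$ plus terms with a factor of positive height to the right of $e_i$. By maximality, $f(\xi'y)=f(y'e_iy)\ne0$. Next, $\xi=\ad(\iota y)\xi'$ is $\xi'y$ plus terms with a left factor of positive height less than $\omega$. The form $f$ kills these terms, because the maximal elements of $(N,\emptyset)$ have weight at least $p^{N-1}\geqslant\omega$. So $f(\xi)\neq0$.

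\smallskip
Second step: $f$ does not vanish on $H$.

We may take for $\xi$ a basis element of $\fn$; its height is $(p^N-1)\omega/(p-1)$. Put $g_0=[\exp]\xi$, so that $f(g_0)=f(\xi)\ne0$. Suppose that $\rho(g_0)-1$ has a non-zero entry from $(n,z)$ to $(n+e,z')$ with $e<N$. The difference of the weights of these ideals is a positive multiple of ${\rm ht}(\xi)$. By \eqref{theta}, $p^e\theta_{z'}-\theta_z$ is a positive multiple of $p^N-1$. This gives $p^{N-e}<p\omega$ and
\[
\theta_{z'}\equiv p^{N-e}\theta_z\pmod{p^N-1}.
\]
Both sides are positive and less than $p^2\omega^2$, so they are equal. Then $\theta_{z'}\geqslant p\omega$, contradicting \eqref{theta}. Hence $g_0\in H$.

\smallskip
Third step: finding a rational point.

For each value $\theta$ of the $\theta_z$, put $F_\theta=\sum_{\theta_z=\theta}f_z$. This function has height $d_\theta=(p^N-1)\theta/(p-1)$, and $F_\omega=f$. Let $\Theta$ be the set of $\theta$ with $F_\theta(g_0)\neq0$. The grading by height defines an action of $k^\times$ on $H$, and $F_\theta(\lambda\cdot g_0)=\lambda^{d_\theta}F_\theta(g_0)$.

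These points generate a closed subgroup of $k^\Theta$. If it were proper, it would be annihilated by a non-zero additive polynomial. This is impossible, because by \eqref{theta} the integers $p^ad_\theta$, $a\geqslant0$, are pairwise distinct. So, given $b\in\F_q$ of non-zero trace, there is $g_1\in H$ with $F_\omega(g_1)=b$ and $F_\theta(g_1)=0$ for $\theta\ne\omega$.

Pass to a finite-dimensional truncation of $\fU$ through which the $F_\theta$ and the equations of $H$ factor. The common kernel $H_0$ of the $F_\theta$ in $H$ is stable under $k^\times$, which contracts it to $1$. So $H_0$ is connected. The coset $g_1H_0$ is defined over $\F_q$, hence has an $\F_q$-point by Lang's theorem. This point lifts to $g\in H\cap\Uma$, and \eqref{trace} gives $\delta(g)=1+{\rm Tr}(b)\tau^\nu+\cdots$.
\end{proof}

\subsection{Construction of patterns}

An element of a pattern is denoted by its colour, with a subscript when it has to be identified. Its weight is $1$ unless shown in square brackets. Braces enclose antichains, and $X<Y$ means that every element of $X$ is below every element of $Y$. The order is generated by the displayed relations. The least element of $\Pi_1$ is marked with a prime.

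Call \emph{double chain} a matrix with diagram $u - c - v$ such that $\{m_{cu},m_{uc}\}=\{m_{cv},m_{vc}\}=\{1,p\}$.

\begin{Lemma}\label{double}
If $p$ is odd, every double chain has an admissible pattern. If $p=2$, the same holds for a double chain with one more vertex $d$, joined by a simple edge to one of $u,c,v$.
\end{Lemma}

\begin{proof}
Our patterns begin with the colour $c$. By Lemma \ref{fold}(ii) we may therefore assume $m_{cu}=m_{cv}=p$ and $m_{uc}=m_{vc}=1$. Thus $(*)$ holds with the factor $1$ around a layer of colour $c$, and with the factor $p$ for the $c$-layers around a layer of colour $u$ or $v$. For strings involving $d$ the factor is $1$. In each case we list, up to shift, the maximal connected convex two-coloured subsets with more than one element.

\smallskip
\emph{Case 1: $p$ is odd.} Take
\[
c<u<\{c,c\}<\{u,v\}<c^{[p]}<\{v,v\}.
\]
The strings are
\begin{gather*}
c<u<\{c,c\}<u,\qquad u<c^{[p]},\\
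\{c,c\}<v,\qquad v<c^{[p]}<\{v,v\}<c'^{[p]}.
\end{gather*}
They satisfy $(*)$. The inequality $3\leqslant p$ is used at the first $u$ of the first string and at $c^{[p]}$ in the last.

\smallskip
\emph{Case 2: $p=2$ and $d$ is joined to $c$.} Take
\begin{gather*}
c<u_1<c_1<\{v_1,d_1\},\qquad v_1<\{c_2,c_3\},\qquad d_1<c_2,\\
\{c_2,c_3\}<\{u_2,v_2\}<c_4^{[2]}<\{v_3,d_2^{[2]}\}.
\end{gather*}
The strings are
\begin{gather*}
c<u_1<c_1,\qquad\{c_2,c_3\}<u_2,\qquad u_2<c_4^{[2]},\\
c_1<v_1<c_3,\qquad v_1<\{c_2,c_3\}<v_2,\qquad v_2<c_4^{[2]}<v_3,\qquad v_3<c'^{[2]},\\
c_1<d_1,\qquad d_1<c_2,\qquad c_4^{[2]}<d_2^{[2]},\qquad d_2^{[2]}<c'^{[2]}.
\end{gather*}
Each satisfies $(*)$. Note that $\{c_1,v_1,c_2,c_3\}$, which would violate it, is not convex because of $d_1$.

\smallskip
\emph{Case 3: $p=2$ and $d$ is joined to $v$} (the case of $u$ is symmetric). Take
\begin{gather*}
c<u_1<c_1<v_1<\{c_2,d_1\},\qquad c_2<\{u_2,v_2\},\qquad d_1<v_2,\\
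\{u_2,v_2\}<c_3^{[2]}<\{u_3,v_3\}<c_4^{[2]}<\{v_4,v_5\},\qquad v_3<d_2<v_4.
\end{gather*}
The strings are
\begin{gather*}
c<u_1<c_1,\qquad c_2<u_2,\qquad u_2<c_3^{[2]}<u_3,\qquad u_3<c_4^{[2]},\\
c_1<v_1<c_2,\qquad c_2<v_2,\qquad v_2<c_3^{[2]}<v_3,\\
v_3<c_4^{[2]}<v_5,\qquad c_4^{[2]}<\{v_4,v_5\}<c'^{[2]},\\
v_1<d_1,\qquad d_1<v_2,\qquad v_3<d_2,\qquad d_2<v_4.
\end{gather*}
Again each satisfies $(*)$.
\end{proof}

The next proposition, with Theorem \ref{det}, completes the proof of Theorems \ref{A} and \ref{B}.

\begin{Prop}
If $A$ is indecomposable and not $p$-tame, and $(A,p)$ is not exceptional, then $A$ has an admissible pattern.
\end{Prop}

\begin{proof}
Suppose first that some double chain $B$ has a folding $\pi$ to $A$. For $p$ odd we conclude by Lemmas \ref{double} and \ref{fold}. Let $p=2$, and suppose that all the inequalities \eqref{folding} are equalities. Then $\pi$ is onto, because $A$ is indecomposable. Either $A=B$, or $\pi$ identifies $u$ with $v$ and $A$ has rank $2$ with $m_{12}m_{21}=4$. Both cases are exceptional. So \eqref{folding} is strict for some vertex $x$ of $B$ and some $i\neq\pi(x)$. Join a new vertex $d$ to $x$ by a simple edge and put $\pi(d)=i$. This is again a folding, and the same two lemmas apply.

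We now assume that no double chain folds to $A$. Then no two heavy edges share a vertex. No edge has $m_{ij}\geqslant p$ and $m_{ji}\geqslant2$: otherwise take $c\mapsto i$ and $u,v\mapsto j$, with $m_{cu}=m_{cv}=p$. No edge has $m_{ij}\geqslant2p$: otherwise take $c\mapsto j$ and $u,v\mapsto i$, with $m_{uc}=m_{vc}=p$. Since $A$ is not $p$-tame, there is a heavy edge $\{a,b\}$, with $p\leqslant m_{ab}<2p$ and $m_{ba}=1$, which satisfies (a) and (b) in neither order.

\smallskip
\emph{The edge lies on a cycle} $a=i_1,i_2,\dots,i_n=b$, with $n\geqslant3$. Take the pattern $i_1<i_2<\dots<i_n$. Its strings are the pairs $i_l<i_{l+1}$ and $b<a'^{[p]}$, and they satisfy $(*)$.

\smallskip
\emph{The edge disconnects the diagram} into components $S_a\ni a$ and $S_b\ni b$. Then $S_a$ is not of type $A$ with end vertex $a$. Starting from $a$, follow a path $a=i_1,\dots,i_l$ in $S_a$ for as long as there is exactly one way to continue and it is a simple edge. At $i_l$ there is either a choice of two new neighbours $u,v$, or a multiple edge to a new neighbour $u$. Let
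\[
P_a:\qquad i_1<\dots<i_l<X<i_l<\dots<i_1.
\]
Here $X=\{u,v\}$ in the first case. In the second case, $X=\{u\}$ if $m_{i_lu}\geqslant2$, and $X=\{u,u\}$ otherwise, so that $m_{ui_l}\geqslant2$. The strings of $P_a$ are pairs of adjacent colours, together with $i_l<X<i_l$ in the second case. They satisfy $(*)$.

If $m_{ab}>p$, take the pattern $P_a<b$. Its only other string is $a<b<a'^{[p]}$, and $1+p\leqslant m_{ab}$.

If $m_{ab}=p$, then $S_b$ is not of type $A$ with end vertex $b$, so $P_b$ is defined in the same way. Take the pattern $P_a<P_b$. The strings not contained in $P_a$ or $P_b$ are $a<b$ and $b<a'^{[p]}$, which satisfy $(*)$.
\end{proof}

\subsection{Related questions}

The homomorphism $\delta$ is trivial on the closure of $U^+$, so it gives no information on that closure. In particular, we do not know whether the pro-$p$ Sylow subgroup of the geometric completion is finitely generated for every matrix that is not $p$-tame. One would also like to know the full abelianization of $\Uma$ for these matrices. Is it detected, up to torsion, by determinants of representations over twisted power series rings?

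\end{document}
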